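# Exact minimax rates in spherical deconvolution, simultaneously for all $\mathbb L_p$ losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a density on the sphere from randomly rotated observations. At each resolution level we sort the empirical needlet coefficients and shrink each one by an amount depending on its rank. The estimator uses neither the loss nor the regularity of the density. For ordinary smooth noise it attains the minimax rate, with no logarithmic loss, for every $\mathbb L_p$ norm, $1\le p\le\infty$, and every Besov ball $B^s_{\pi,r}$ with $s>2/\pi$. We prove matching lower bounds, including on the boundary between the dense and sparse cases, where the rate depends on $r$. The same rates hold when the noise is known only through a training sample.

## 1. Introduction

Spherical deconvolution was treated with spherical harmonics by Healy, Hendriks and Kim [11], and Kim and Koo [16] found the minimax $\mathbb L_2$ rate on Sobolev balls. Kerkyacharian, Pham Ngoc and Picard [15] reached other $\mathbb L_p$ losses and Besov balls by thresholding needlet coefficients. For $N$ observations and $s>2/\pi$, their Theorem 2 reads
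$$
\sup_{f\in B^s_{\pi,r}(M)}\mathbb E\|\hat f-f\|_p^p\le T(\log N)^{p-1}t_N^{\mu p},\qquad t_N=\sqrt{\frac{\log N}{N}},\tag{1}
$$
with an exponent $\mu$ recalled in Section 4. It excludes $r>\pi$ on the boundary between the dense and sparse cases. Vareschi [24] obtained the same logarithmic factors in a white noise model with a noisy operator. Related needlet procedures were studied by Baldi et al. [2] and Durastanti [9] for direct observations, and by Gautier and Le Pennec [10] for another inverse problem on the sphere.

In Euclidean regression and white noise models, adaptation need not cost a logarithm. See Juditsky [14] and Lepski [19] for a given $\mathbb L_p$ loss, Johnstone and Silverman [13] for losses with exponent at most 2, and Johnstone and Paul [12] for inverse problems under $\mathbb L_2$ loss. Lacour, Massart and Rivoirard [17] give a recent model selection approach, again for a given $p$.

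It is harder to be exactly optimal for all $1\le p\le\infty$ with one estimator, because different losses call for different amounts of smoothing. The closest result is due to Schmidt-Hieber [21], who achieved this for Hölder balls in Gaussian white noise. He left open the extension to larger scales such as Besov balls.

We obtain this simultaneous optimality over Besov balls for spherical deconvolution, which includes direct density estimation on the sphere. In doing so we replace (1) by the exact rate, treat the excluded boundary case and prove the lower bounds. We also remove the need to know a bound on the density or the law of the noise.

Two earlier ideas enter the method. Thresholds of order $\sqrt{\log(en/k)}$ for the $k$th largest of $n$ coefficients come from false discovery rate thresholding [1] and SLOPE [3, 22]. Donoho [7] and Donoho, Johnstone, Kerkyacharian and Picard [8] observed that soft thresholding above the noise level keeps the estimate as smooth as the target, which reduces the risk to a deterministic quantity. We show that this reduction survives, up to a factor 2, when the threshold depends on the rank.

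The model is as follows. We observe
$$
Z_i=\varepsilon_iX_i,\qquad i=1,\dots,N.
$$
The $X_i$ are i.i.d. on $\mathbb S^2$, with density $f$ with respect to the uniform probability measure. The $\varepsilon_i$ are i.i.d. in $SO(3)$ and independent of the $X_i$. Their law need not have a density.

## 2. Some preliminaries about the convolution operator

All functions are real, and integrals are taken against the uniform probability measure. Let $\mathbb H_l$ be the space of spherical harmonics of degree $l$, and let $L_l(x,y)$ be the kernel of the projector onto it. The Laplace–Beltrami operator $\Delta$ acts on $\mathbb H_l$ as $-l(l+1)$. Put $V_j=\bigoplus_{l<2^{j+1}}\mathbb H_l$. Since $L_l(x,x)=2l+1$,
$$
\|G\|_\infty\le 2^{j+1}\|G\|_2\qquad\text{for }G\in V_j.\tag{2}
$$

Write $R(g)h=h(g^{-1}\,\cdot)$ and $K=\mathbb E R(\varepsilon)$. The density of $Z$ is $f_Z=Kf$. Both $K$ and its adjoint $K^*$ preserve each $\mathbb H_l$. We denote by $K_l$ the restriction of $K$ to $\mathbb H_l$ and assume that it is invertible. We set
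$$
\sigma_j=\max_{l<2^{j+1}}\|K_l^{-1}\|_{\rm op}\ge1 .
$$

## 3. Needlets and Besov spaces

The facts in this section are due to Narcowich, Petrushev and Ward [20]; see also [15, Section 3].

Let $\phi$ be smooth and nonincreasing on $[0,\infty)$, equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Let $b^2(u)=\phi(u/2)-\phi(u)$, with $\phi$ chosen so that $b\ge 0$ is smooth. The kernels $\sum_l\phi(l/2^j)L_l(x,\cdot)$ are bounded in $\mathbb L_1$, uniformly in $j$ and $x$. The needlets are
$$
\psi_{j\eta}=\sqrt{c_{j\eta}}\sum_l b(l/2^j)L_l(\cdot,\eta)\in V_j,\qquad j\ge0,\ \eta\in\mathscr Z_j ,
$$
where $\mathscr Z_j$ is a set of $n_j\asymp4^j$ cubature points with weights $c_{j\eta}$. A density expands as $f=1+\sum_{j,\eta}\beta_{j\eta}\psi_{j\eta}$, with $\beta_{j\eta}=\langle f,\psi_{j\eta}\rangle$.

If $h_l$ is the component of $h$ in $\mathbb H_l$, then
$$
\sum_\eta\langle h,\psi_{j\eta}\rangle^2=\sum_lb^2(l/2^j)\|h_l\|_2^2,\qquad\text{hence}\qquad\Big\|\sum_\eta u_\eta\psi_{j\eta}\Big\|_2^2\le\sum_\eta u_\eta^2.\tag{3}
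$$

For $u\in\mathbb R^n$ we use the normalized norms $|u|_p=(n^{-1}\sum|u_\eta|^p)^{1/p}$. We write $u_1^*\ge\dots\ge u_n^*$ for the sorted absolute values. Localization of the needlets gives
$$
\Big\|\sum_\eta u_\eta\psi_{j\eta}\Big\|_p\le C2^j|u|_p,\qquad1\le p\le\infty.\tag{4}
$$

Let $E_k(f,\pi)$ be the $\mathbb L_\pi$ distance from $f$ to the polynomials of degree at most $k$. For $s>0$ and $1\le\pi,r\le\infty$, put
$$
\|f\|_{B^s_{\pi,r}}=\|f\|_\pi+\big\|(2^{js}E_{2^j}(f,\pi))_{j\ge0}\big\|_{\ell_r}.
$$
If this norm is at most $M$, the vectors $\beta_j=(\beta_{j\eta})_\eta$ satisfy
$$
2^j|\beta_j|_\pi\le CM2^{-js}\delta_j,\qquad\|\delta\|_{\ell_r}\le1.\tag{5}
$$

We denote by $\mathcal F=\mathcal F^s_{\pi,r}(M,A)$ the set of densities with $\|f\|_{B^s_{\pi,r}}\le M$ and $\|f_Z\|_\infty\le A$. When $s>2/\pi$ we have $\|f_Z\|_\infty\le\|f\|_\infty\le CM$. For large $A$, the class $\mathcal F$ then contains every density in the Besov ball.

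## 4. Needlet algorithm: thresholding by rank

Define
$$
G_{j\eta}=(K^*)^{-1}\psi_{j\eta},\qquad \hat\beta_{j\eta}=\frac1N\sum_{i=1}^NG_{j\eta}(Z_i),\qquad v_j=\max_\eta\|G_{j\eta}\|_2\le\sigma_j .
$$
The $\hat\beta_{j\eta}$ are the unbiased estimates used in [15]. Let $J$ be the largest integer with $2^J\le\sqrt N/\log N$. Following a suggestion in [15, Remark 6], we replace the unknown $A$ by
$$
\hat A=\Big\|\frac1N\sum_{i=1}^N\Phi(\cdot,Z_i)\Big\|_\infty,\qquad\Phi=\sum_l\phi(l/2^{J+3})L_l .
$$

Fix $q\ge1$, the order of the moment in which the loss is measured. For $1\le k\le n_j$ set
$$
\ell_{j,k}=\sqrt{\log(en_j/k)},\qquad x_j=8q(j+1+\log\sigma_j),
$$
$$
w_{j,k}=v_j\ell_{j,k}+\min\Big(v_j,\frac{\sigma_j}{\sqrt k}\Big)\sqrt{x_j},\qquad\lambda_{j,k}=\kappa\sqrt{\frac{\hat A}{N}}\,w_{j,k}.\tag{6}
$$
Let $k(\eta)$ be the rank of $|\hat\beta_{j\eta}|$ within level $j$. The largest has rank 1, and ties are broken in a fixed order. Our estimator is
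$$
\hat f=1+\sum_{j=0}^J\sum_{\eta\in\mathscr Z_j}\operatorname{sign}(\hat\beta_{j\eta})\Big(|\hat\beta_{j\eta}|-\lambda_{j,\lceil k(\eta)/2\rceil}\Big)_+\psi_{j\eta}.\tag{7}
$$

### 4.1. Performances of the estimator

For constants $\nu\ge0$ and $d>0$, consider the following conditions on the noise:
$$
\sigma_j\le d\,2^{j\nu}\quad\text{for all }j\ge0,\tag{H}
$$
$$
v_j\le d\,2^{j\nu}\quad\text{for all }j\ge0,\tag{H$'$}
$$
$$
\|K_l\|_{\rm op}\le d\,l^{-\nu}\quad\text{for all }l\ge1.\tag{L}
$$

Let $1\le p,\pi,r\le\infty$, and suppose that
$$
s':=s-2\Big(\frac1\pi-\frac1p\Big)_+>0,\qquad s+\nu>\frac2\pi.\tag{8}
$$
Both inequalities hold when $s>2/\pi$. Define $\mu$ and $\rho_N$ as follows.

| Case | Parameters | $\mu$ | $\rho_N$ |
|---|---|---|---|
| dense | $p<\infty$ and $s>(\nu+1)(\frac p\pi-1)$ | $\dfrac{s}{s+\nu+1}$ | $N^{-\mu/2}$ |
| critical | $p<\infty$ and $s=(\nu+1)(\frac p\pi-1)$ | $\dfrac{s}{s+\nu+1}=1-\dfrac\pi p$ | $t_N^\mu(\log N)^{\frac1p(1-\frac\pi r)_+}$ |
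| sparse | $p=\infty$ or $s<(\nu+1)(\frac p\pi-1)$ | $\dfrac{s-2/\pi+2/p}{s+\nu+1-2/\pi}$ | $t_N^\mu$ |

**Theorem 1.** *There is a numerical constant $\kappa_0$ with the following property. Fix $q\ge1$ and $\kappa\ge\kappa_0$, and let $\hat f$ be given by (7).*

*(a) Assume (H). For all $p,s,\pi,r$ satisfying (8) and all $M,A$, there is $T<\infty$ such that, for $N$ large enough,*
$$
\sup_{f\in\mathcal F}\big(\mathbb E\|\hat f-f\|_p^q\big)^{1/q}\le T\rho_N .
$$

*(b) Assume only (H′). The same bound holds in the critical and sparse cases. In the dense case it holds with $t_N^\mu$ in place of $\rho_N$.*

**Theorem 2.** *Assume (L) and (8), and let $M,A>1$. In the sparse case assume also that $s\ge2/\pi$. There is $c>0$ such that, for $N$ large enough,*
$$
\inf_{\check f}\sup_{f\in\mathcal F}\mathbb E\|\check f-f\|_p\ge c\rho_N ,
$$
*where the infimum is over all estimators.*

The estimator (7) depends on the moment order $q$ but not on the norm. Taking $q=p$ gives the risk in (1). The next statement shows that the dependence on $q$ cannot be removed.

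**Proposition 1.** *Assume (L) and let $M,A>1$. No sequence of estimators satisfies $\sup_{\mathcal F}\mathbb E\|\check f-f\|_p^p=O(\rho_N^p)$ for all finite $p$ and all $s,\pi,r$ with $s>2/\pi$.*

**Remarks.**

1. Under (H) and (L), $\rho_N$ is the minimax rate throughout the range $s>2/\pi$ of [15], and one estimator attains it for all $p$.

2. With $q=p$, Theorem 1(a) improves (1) by the factor $(\log N)^{p-1+\mu p/2}$ in the dense case. The gain is $(\log N)^{p-1}$ in the other cases covered by (1).

3. For $p=\infty$, Theorem 1(b) removes a factor $\log N$ from [15, Theorem 3]. It also shows that the lower bound on $v_j$ assumed there is unnecessary, which answers the question in [15, Remark 4].

4. Condition (8) allows $s\le2/\pi$, and so allows discontinuous or unbounded densities. The rates remain exact there, with one exception: in the sparse case with $s<2/\pi$ we prove only the upper bound.

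### 4.2. Conditions (H), (H′), (L) and the smoothness of the noise

Together, (H) and (L) form the ordinary smooth assumption of [16]. Condition (H′) is the hypothesis of [15, Theorem 2], and it follows from (H). Thus Theorem 1(b) applies under the assumptions of that theorem.

Condition (H′) still forces $\sigma_j$ to grow at most geometrically. Indeed, apply (3) to $h=K^{-1}Y$ and sum over an orthonormal basis of spherical harmonics $Y$. This gives
$$
\sum_lb^2(l/2^j)\|K_l^{-1}\|_{\rm HS}^2=\sum_\eta\|G_{j\eta}\|_2^2\le n_jv_j^2 .
$$
Each $l\ge1$ has $b^2(l/2^j)\ge1/2$ for some $j$ with $2^j<2l$. Hence, under (H′),
$$
\sigma_j\le C2^{j(\nu+1)},\qquad x_j\le C(j+1).\tag{9}
$$

Direct observation, $\varepsilon=\mathrm{Id}$, satisfies (H) and (L) with $\nu=0$. The rotational Laplace law, for which $K_l=(1+a\,l(l+1))^{-1}\mathrm{Id}$ with $a>0$, satisfies them with $\nu=2$.

## 5. The case of an unknown noise distribution

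Suppose now that the law of $\varepsilon$ is unknown, and that we observe i.i.d. copies $\varepsilon'_1,\dots,\varepsilon'_N$ independent of the $Z_i$. The simulations of [15] use such an empirical version of the operator, although the theorems there do not cover it.

Let $\tilde K=N^{-1}\sum_iR(\varepsilon_i')$. Define $\tilde\sigma_j$ from $\tilde K$ as $\sigma_j$ was defined from $K$, with the value $\infty$ if a block is singular. Put
$$
\tilde J=\max\{j\ge0:\ 2^j\tilde\sigma_j\le\sqrt N/(\log N)^3\},
$$
with $\tilde J=-1$ if the set is empty. Define $\tilde f$ by (7), replacing $K$ by $\tilde K$, both $v_j$ and $\sigma_j$ by $\tilde\sigma_j$, and the upper summation limit by $\tilde J$. The quantity $\hat A$ is unchanged. This estimator does not use $\nu$ or $d$.

**Theorem 3.** *Assume (H). For $s>2/\pi$, the conclusion of Theorem 1(a) holds for $\tilde f$.*

The law of the second sample does not depend on $f$. The lower bound of Theorem 2 therefore still applies.

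## 6. Proofs

The constants $c,C$ may change from line to line. They may depend on the fixed parameters, but not on $N$, $j$ or $f$. Throughout, $N$ is large enough. Put $D=s+\nu+1-2/\pi$, so that $D>1$ by (8). Cross-multiplication shows that in all three cases
$$
\mu=\min\Big(\frac s{s+\nu+1},\frac{s'}D\Big),\qquad\text{so that}\qquad\rho_N\ge N^{-\mu/2}\ge N^{-1/2}.\tag{10}
$$

We start with three propositions. The first two are deterministic.

**Proposition 2.** *Let $y=\beta+\xi\in\mathbb R^n$ and $\lambda_1\ge\dots\ge\lambda_n\ge0$. Obtain $\check\beta$ by soft thresholding the coordinate of $y$ of rank $k$ at $\lambda_{\lceil k/2\rceil}$, and put $z=\check\beta-\beta$. Then $|z|_\infty\le\lambda_1+|\xi|_\infty$. If $\xi_k^*\le\lambda_k$ for all $k$, then also*
$$
|z|_\pi\le3|\beta|_\pi\quad(1\le\pi\le\infty),\qquad z_k^*\le2\lambda_{\lceil k/4\rceil}\quad(1\le k\le n).
$$

*Proof.* For any vectors $u$ and $u'$,
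$$
(u+u')_k^*\le u^*_{\lceil k/2\rceil}+u'^*_{\lceil k/2\rceil}.\tag{11}
$$
Indeed, at most $2(\lceil k/2\rceil-1)<k$ coordinates satisfy $|u_\eta|>u^*_{\lceil k/2\rceil}$ or $|u'_\eta|>u'^*_{\lceil k/2\rceil}$.

We have $z=(\check\beta-y)+\xi$ and $(\check\beta-y)_k^*\le\lambda_{\lceil k/2\rceil}$. This gives the bound on $|z|_\infty$ and, with (11), the bound on $z_k^*$.

By (11) again, the coordinate of $\check\beta$ that has rank $k$ in $y$ has modulus
$$
(y_k^*-\lambda_{\lceil k/2\rceil})_+\le\beta^*_{\lceil k/2\rceil}.
$$
Each $\beta_i^*$ occurs at most twice on the right. Hence $|\check\beta|_\pi\le2|\beta|_\pi$. ∎

**Proposition 3.** *Let $z_j\in\mathbb R^{n_j}$, $0\le j\le J$, satisfy*
$$
2^j|z_j|_\pi\le C2^{-js}\delta_j\ \text{ with }\ \|\delta\|_{\ell_r}\le1,\qquad|z_j|_\infty\le C2^{j\nu}t_N.\tag{12}
$$
*Put $g_j=\sum_\eta z_{j\eta}\psi_{j\eta}$. Then $\|\sum_jg_j\|_p$ is at most $C\rho_N$ in the critical and sparse cases, and at most $Ct_N^\mu$ in the dense case. It is at most $C\rho_N$ in the dense case too if, in addition,*
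$$
z^*_{j,k}\le C2^{j\nu}N^{-1/2}\ell_{j,k}\qquad\text{for all }j,k.\tag{13}
$$

*Proof.* If $p<\pi$, we are in the dense case and may replace $\pi$ by $p$ without changing the rate. So assume $\pi\le p$. Let $H_j=2^{j(\nu+1)}t_N$. By (4), (12) and $|z_j|_p\le n_j^{1/\pi-1/p}|z_j|_\pi$,
$$
\|g_j\|_\infty\le CH_j,\qquad\|g_j\|_\pi\le C2^{-js}\delta_j,\qquad\|g_j\|_p\le C2^{-js'}.\tag{14}
$$
For $p<\infty$, put $\theta=s\pi-(\nu+1)(p-\pi)$. This number is positive, zero or negative in the dense, critical or sparse case, respectively. The first two bounds in (14) give
$$
\|g_j\|_p^p\le Ct_N^{p-\pi}2^{-j\theta}.\tag{15}
$$

*Sparse case.* Choose $j_1$ with $2^{j_1D}\asymp1/t_N$. For $j\le j_1$ use (15), or the bound $CH_j$ if $p=\infty$. For $j>j_1$ use $C2^{-js'}$. We obtain two geometric series, each dominated by its term at $j_1$. That term has order $2^{-j_1s'}\asymp t_N^\mu$.

*Critical case.* Here $\pi<p$. We use a pointwise argument familiar from Gagliardo–Nirenberg inequalities; see Oru's lemma in [5]. Let $0\le u_j\le H_j$ and $U=\max_jH_j^{1-\pi/p}u_j^{\pi/p}$. Then
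$$
u_j\le\min\{H_j,\ U(U/H_j)^{p/\pi-1}\}.
$$
Since $H_j$ grows geometrically, splitting the sum at $H_j=U$ gives $\sum_ju_j\le CU$. Thus $(\sum_ju_j)^p\le C\sum_jH_j^{p-\pi}u_j^\pi$. Apply this to $u_j=|g_j(x)|/C$ and integrate. As $\theta=0$,
$$
\Big\|\sum_jg_j\Big\|_p^p\le Ct_N^{p-\pi}\sum_{j\le J}\delta_j^\pi\le Ct_N^{p-\pi}(J+1)^{(1-\pi/r)_+}\le C\rho_N^p .
$$

*Dense case.* Use $CH_j$ when $H_j\le2^{-js}$, and (15) otherwise. Summing the two geometric series gives $Ct_N^\mu$.

Now assume (13). Put $h_j=2^{j(\nu+1)}N^{-1/2}$ and choose $j_0$ with $h_{j_0}\asymp2^{-j_0s}\asymp N^{-\mu/2}$. We have
$$
\frac1{n_j}\sum_k\ell_{j,k}^p\,e^{\ell_{j,k}^2/2}\le\int_0^1\big(\log(e/u)\big)^{p/2}(e/u)^{1/2}\,du<\infty.\tag{16}
$$
Hence $\|g_j\|_p\le Ch_j$, and the levels $j\le j_0$ contribute at most $Ch_{j_0}$.

For $j=j_0+i$ with $i\ge1$, put $\tau=2i(p(\nu+1)+1)$. The ranks with $\ell_{j,k}^2\le\tau$ satisfy $2^jz^*_{j,k}\le Ch_j\sqrt\tau$, and we combine this with (12). For the other ranks we use (13) and (16). This gives
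$$
\|g_j\|_p^p\le C(h_j\sqrt\tau)^{p-\pi}2^{-js\pi}+Ch_j^pe^{-\tau/2}\le Ch_{j_0}^p\big(i^{(p-\pi)/2}2^{-i\theta}+2^{-i}\big).
$$
The $p$th roots of these bounds sum to at most $Ch_{j_0}$. ∎

We turn to the noise $\xi_{j\eta}=\hat\beta_{j\eta}-\beta_{j\eta}$. Its coordinates are dependent, and the functions $G_{j\eta}$ need not be localized. The frame inequality (3) will be enough to control its order statistics.

Put $A_J=\|\int\Phi(\cdot,y)f_Z(y)\,dy\|_\infty$. Then $1\le A_J\le CA$ and $\hat A\ge1$, since the functions defining $A_J$ and $\hat A$ have integral 1. The kernel $\Phi$ reproduces $G^2$ for every $G\in V_J$. With (2), we get for $j\le J$ and $G\in V_j$
$$
\mathbb EG(Z)^2\le A_J\|G\|_2^2,\qquad|G(Z)|\le2^{j+1}\|G\|_2.\tag{17}
$$
Let $S_k(u)=k^{-1}\sum_{i\le k}u_i^*$. This is a norm, and $u_k^*\le S_k(u)$.

**Proposition 4.** *Assume (H′). There is a numerical constant $\kappa_1$ such that, for $j\le J$, the event*
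$$
\Omega_j=\{S_k(\xi_j)\le\kappa_1\sqrt{A_J/N}\,w_{j,k}\text{ for all }k\}
$$
*satisfies $\mathbb P(\Omega_j^c)\le n_je^{-x_j}$. Moreover,*
$$
(\mathbb E|\xi_j|_\infty^{2q})^{1/2q}\le C2^j\sigma_jN^{-1/2},\qquad\mathbb P(|\hat A-A_J|>1/2)\le Ce^{-c(\log N)^2}.
$$

*Proof.* We use Bernstein's inequality in moment form. A centered average of $N$ i.i.d. variables, with variance at most $V$ and bounded by $B$ after centering, has $\mathbb L_m$ norm at most $C_0(\sqrt{Vm/N}+Bm/N)$ for $m\ge1$, with $C_0$ numerical. By (17) and the choice of $J$,
$$
(\mathbb E|\xi_{j\eta}|^m)^{1/m}\le5C_0v_j\sqrt{A_Jm/N},\qquad1\le m\le(\log N)^2.
$$
Taking $m=2q$ and summing over $\eta$ proves the bound on $|\xi_j|_\infty$. Taking $m=\ell_{j,k}^2$ and using Jensen's inequality gives
$$
\mathbb ES_k(\xi_j)\le\Big(\frac1k\sum_\eta\mathbb E|\xi_{j\eta}|^m\Big)^{1/m}\le5eC_0\,v_j\ell_{j,k}\sqrt{A_J/N}.
$$

Next, $S_k(\xi_j)$ is the maximum of $N^{-1}\sum_i(G(Z_i)-\mathbb EG(Z))$ over the functions
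$$
G=\frac1k\sum_{\eta\in I}\pm G_{j\eta},\qquad|I|=k.
$$
By the triangle inequality and (3), they satisfy $\|G\|_2\le u:=\min(v_j,\sigma_j/\sqrt k)$.

Bousquet's inequality [4] applies to such a maximum $S$, with $V$ and $B$ as above. It states that, with probability at least $1-e^{-x}$,
$$
S\le\mathbb ES+\sqrt{\frac{2x(V+2B\,\mathbb ES)}N}+\frac{Bx}{3N}\le2\mathbb ES+\sqrt{\frac{2Vx}N}+\frac{4Bx}{3N}.
$$
Take $V=A_Ju^2$, $B=2^{j+2}u$ and $x=x_j$. By (9), $x_j\le(\log N)^2$, so the last two terms total at most $7u\sqrt{A_Jx_j/N}$. A union bound over $k$ proves the claim about $\Omega_j$.

Finally, $W=N^{-1}\sum_i\Phi(\cdot,Z_i)-\mathbb E\Phi(\cdot,Z)$ is a polynomial of degree less than $2^{J+3}$. Bernstein's inequality for trigonometric polynomials, applied on great circles, shows that its Lipschitz constant is at most $2^{J+3}\|W\|_\infty$. Hence $\|W\|_\infty$ is at most twice the maximum of $|W|$ on a fixed net of $C4^J$ points. At each point, $|\Phi(x,Z)|\le C4^J$ and $\mathbb E\Phi(x,Z)^2\le CA4^J$, so
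$$
\mathbb P(|W(x)|>1/4)\le2e^{-cN/4^J}\le2e^{-c(\log N)^2}.
$$
Since $|\hat A-A_J|\le\|W\|_\infty$, a union bound finishes the proof. ∎

### 6.1. Proof of Theorem 1

Take $\kappa_0=9\kappa_1+8$ and let $\Omega=\{|\hat A-A_J|\le1/2\}$. On $\Omega$ we have $A_J/2\le\hat A\le C$. Let $z_j$ be the vector of errors of the thresholded coefficients at level $j$, and let $g_j=\sum_\eta z_{j\eta}\psi_{j\eta}$. Then
$$
\hat f-f=\sum_{j\le J}\mathbf 1_{\Omega_j}g_j+\sum_{j\le J}\mathbf 1_{\Omega_j^c}g_j-\sum_{j>J}\sum_\eta\beta_{j\eta}\psi_{j\eta}=:I+II-III.
$$

*The term $I$.* On $\Omega\cap\Omega_j$ we have $\xi^*_{j,k}\le\lambda_{j,k}$ for all $k$, so Proposition 2 applies. With (5), it gives the first part of (12). By (H′) and (9), $\lambda_{j,1}\le C2^{j\nu}t_N$, which gives the second part.

Suppose that (H) holds. The sequence $k\ell_{j,k}^2$ is increasing in $k$, so $k\ell_{j,k}^2\ge\log(en_j)\ge cx_j$. Hence $w_{j,k}\le C2^{j\nu}\ell_{j,k}$. As $\ell_{j,\lceil k/4\rceil}\le2\ell_{j,k}$, we also obtain (13).

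Proposition 3, applied to the vectors $\mathbf 1_{\Omega_j}z_j$, now bounds $\|I\|_p$ on $\Omega$ by the rate claimed in (a) or (b).

*The term $II$.* On $\Omega$, (4) and Proposition 2 give $\|g_j\|_p\le C2^j(\lambda_{j,1}+|\xi_j|_\infty)$. Crudely, $\lambda_{j,1}\le C2^j\sigma_j^2N^{-1/2}$. Also,
$$
\mathbb P(\Omega_j^c)^{1/2q}\le C2^je^{-4j}\sigma_j^{-4}.
$$
The Minkowski and Cauchy–Schwarz inequalities and Proposition 4 yield
$$
(\mathbb E\mathbf 1_\Omega\|II\|_p^q)^{1/q}\le CN^{-1/2}\sum_j8^je^{-4j}\le CN^{-1/2}\le C\rho_N .
$$

*The term $III$.* By (4) and (5), $\|III\|_p\le C2^{-Js'}$. Since $D>1$, we have $2^{JD}\ge\sqrt N$. By (10),
$$
\|III\|_p\le CN^{-s'/(2D)}\le C\rho_N.\tag{18}
$$

*The event $\Omega^c$.* We always have $|\hat\beta_{j\eta}|\le2^{j+1}\sigma_j$, so $\|\hat f\|_\infty\le N^C$ by (9). Also $\|f\|_p\le C$. Since $\mathbb P(\Omega^c)$ decreases faster than any power of $N$, this event contributes $O(N^{-1/2})$. ∎

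### 6.2. Proof of Theorem 2

We use compactly supported perturbations, so that the losses at different levels add exactly.

*Bumps.* Fix an integer $m$ with $2m>\max(s,\nu)$. Let $\chi$ be smooth on $[0,\infty)$, with $\chi(u)=u^m$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For $h=2^{-j}$ and $\eta\in\mathbb S^2$, put
$$
\chi_{j\eta}(x)=\chi(|x-\eta|^2/h^2),\qquad\varphi_{j\eta}=(h^2\Delta)^m\chi_{j\eta}.
$$
The function $\varphi_{j\eta}$ has mean zero. It is supported in the cap $\{|x-\eta|\le h\}$, which has measure $h^2/4$.

On functions of $u=|x-\eta|^2/h^2$,
$$
h^2\Delta=4(u\partial_u^2+\partial_u)-h^2(u^2\partial_u^2+2u\partial_u).
$$
In particular $\varphi_{j\eta}=4^m(m!)^2+O(h^2)$ where $u\le1/2$. For large $j$ it follows that
$$
\|\varphi_{j\eta}\|_\infty\le C,\qquad\|\Delta^m\varphi_{j\eta}\|_\infty\le Ch^{-2m},\qquad\|\varphi_{j\eta}\|_p\ge ch^{2/p}.\tag{19}
$$

Split the harmonic expansion of $\varphi_{j\eta}$ at $l=1/h$. For $1\le l\le1/h$ we have $l^{-\nu}(h^2l(l+1))^m\le Ch^\nu$. Thus (L) gives
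$$
\|K\varphi_{j\eta}\|_2\le Ch^\nu(\|\chi_{j\eta}\|_2+\|\varphi_{j\eta}\|_2)\le C2^{-j(\nu+1)}.\tag{20}
$$

*A family of densities.* We shall choose a finite set $\mathcal J$ of large levels, integers $k_j\ge1$ and an integer $Q\ge4$. For a small constant $\gamma>0$, put
$$
a_j=\gamma2^{j(\nu+1)}\sqrt{(\log Q)/N},\qquad\delta_j=2^{js}a_j(k_j4^{-j})^{1/\pi}.
$$
The choices will satisfy, with $C$ independent of $\gamma$,
$$
Q\sum_{j\in\mathcal J}k_j4^{-j}<1,\qquad\max_{j\in\mathcal J} a_j\le C\gamma,\qquad\|\delta\|_{\ell_r(\mathcal J)}\le C\gamma.\tag{21}
$$

We can place $Qk_j$ caps of radius $2^{-j}$ for each $j\in\mathcal J$, all disjoint. To do so, proceed in decreasing order of radius. By (21), the caps already placed do not cover the sphere even when their radii are doubled, and any uncovered point can be the next center.

Divide the caps of level $j$ into $k_j$ groups of $Q$. A parameter $\omega$ selects one cap in each group. Let $F_j$ be the sum of $a_j\varphi_{j\eta}$ over the selected centers at level $j$, and let $f_\omega=1+\sum_jF_j$.

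We use the Jackson inequality $E_k(F,\pi)\le Ck^{-2m}\|\Delta^mF\|_\pi$, valid for smooth $F$ and $1\le\pi\le\infty$; see [6]. With (19), it gives
$$
\|F_j\|_\pi\le C2^{-js}\delta_j,\qquad2^{is}E_{2^i}(F_j,\pi)\le C\delta_j\min\{2^{(i-j)s},2^{-(i-j)(2m-s)}\}.
$$
Young's inequality for sequences yields $\|f_\omega\|_{B^s_{\pi,r}}\le1+C\gamma$. Also $\|f_\omega-1\|_\infty\le C\gamma$. For small $\gamma$, every $f_\omega$ therefore belongs to $\mathcal F$ and is at least $1/2$.

*Testing within a group.* Draw $\omega$ uniformly. Fix a group at level $j$ and condition on the selections in all other groups. Let $f^0$ be the density with no bump in this group. Then $Kf^0\ge1/2$. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence and using (20), we get for small $\gamma$
$$
N\,\mathrm{KL}(Kf_\omega,Kf^0)\le2Na_j^2\|K\varphi_{j\eta}\|_2^2\le C\gamma^2\log Q\le\tfrac14\log Q.
$$
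By Fano's inequality, any rule misidentifies the selected cap with probability at least $1-\frac14-\frac{\log2}{\log Q}\ge\frac14$.

Given $\check f$, choose in each group the candidate $1+a_j\varphi_{j\eta}$ closest to $\check f$ in $\mathbb L_p$ on the union of the group's caps. If this choice is wrong, (19) shows that the $\mathbb L_p$ error of $\check f$ on that union is at least $ca_j4^{-j/p}$.

For $p<\infty$, give each group of level $j$ the weight $a_j^p4^{-j}$. Let $W\in[0,1]$ be the weighted proportion of wrong choices. Then $\mathbb EW^{1/p}\ge\mathbb EW\ge1/4$. Since the groups are disjoint,
$$
\sup_{\mathcal F}\mathbb E\|\check f-f\|_p\ge c\Big(\sum_{j\in\mathcal J}a_j^pk_j4^{-j}\Big)^{1/p}.\tag{22}
$$
For $p=\infty$, a single group gives the lower bound $ca_j$.

*Dense case.* Take one level with $2^{j(s+\nu+1)}\asymp\sqrt N$, and take $Q=4$ and $k_j=4^j/8$. Then $a_j\asymp\gamma2^{-js}$, (21) holds, and (22) has order $N^{-\mu/2}$.

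*Sparse case.* Take one level with $2^{jD}\asymp1/t_N$, and take $Q=4^j/2$ and $k_j=1$. Then $a_j\asymp\gamma2^{-j(s-2/\pi)}$, so (21) holds because $s\ge2/\pi$. The lower bound has order $2^{-js'}\asymp t_N^\mu$.

*Critical case.* Put $S=s+\nu+1$, so that $\pi S=p(\nu+1)$. Choose $\alpha>0$ so small that
$$
2\alpha\pi<1/S,\qquad(1+4\alpha)(\nu+1)<S.
$$
If $r>\pi$, let $\mathcal J$ consist of all $j$ with $N^{1/2+\alpha}\le2^{jS}\le N^{1/2+2\alpha}$. If $r\le\pi$, keep only one of these levels. With $L=|\mathcal J|$, set
$$
Q=\lfloor N^{\alpha/2}\rfloor,\qquad k_j=\big\lfloor4^j(L^{1/r}2^{jS}t_N)^{-\pi}\big\rfloor .
$$
The two conditions on $\alpha$ ensure, respectively, that $k_j\to\infty$ and $a_j\to0$, uniformly on $\mathcal J$. Moreover $k_j4^{-j}\le N^{-\alpha}$ and $\delta_j\asymp\gamma L^{-1/r}$. Hence (21) holds. Finally,
$$
\sum_{j\in\mathcal J}a_j^pk_j4^{-j}\asymp t_N^{p-\pi}L^{1-\pi/r}\asymp\rho_N^p ,
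$$
because $L\asymp\log N$ when $r>\pi$ and $L=1$ otherwise. ∎

### 6.3. Proof of Proposition 1

We use a change of measure of the kind introduced by Lepski [18] for pointwise adaptation. Suppose that $\check f$ has the stated property. The parameters $s=3$, $\pi=1$, $r=\infty$, $p=5$ are sparse, with exponent $\mu_1=7/(5(\nu+2))<1$. On this class, $(\mathbb E\|\check f-f\|_5^5)^{1/5}\le Tt_N^{\mu_1}$ for some $T$.

By Section 6.2, $f_1=1+\gamma2^{-j}\varphi_{j\eta}$ belongs to the class for a small fixed $\gamma$, and $\|f_1-1\|_5\ge c2^{-7j/5}$. Choose the largest $j$ with $c2^{-7j/5}\ge4Tt_N^{\mu_1}$. Then $2^{j(\nu+2)}\asymp1/t_N$. By Markov's inequality, the event
$$
E=\{\|\check f-1\|_5\ge2Tt_N^{\mu_1}\}
$$
has probability at least $1/2$ under $f_1$.

Let $\mathbb P_0$ correspond to the uniform density. The Cauchy–Schwarz inequality and (20) give
$$
\tfrac14\le\mathbb P_0(E)\big(1+\|Kf_1-1\|_2^2\big)^N\le\mathbb P_0(E)N^B
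$$
for some constant $B$. Hence $\mathbb E_0\|\check f-1\|_p^p\ge c_pN^{-B-p\mu_1/2}$ for every $p\ge5$.

The uniform density also belongs to $\mathcal F^{s_0}_{\infty,\infty}(M,A)$, where we may choose $s_0$ so that $\mu_0=s_0/(s_0+\nu+1)>\mu_1$. The same risk must then be $O(N^{-p\mu_0/2})$. This is impossible once $p(\mu_0-\mu_1)>2B$. ∎

### 6.4. Proof of Theorem 3

For $j\le J$, let $f_j$ be the projection of $f$ on $V_j$, and put
$$
u_j=\frac1N\sum_i\sum_{l<2^{j+1}}L_l(\cdot,Z_i),\qquad e_j=u_j-\tilde Kf_j=(u_j-Kf_j)-(\tilde K-K)f_j .
$$

We use the following consequence of the matrix Bernstein inequality [23, Theorem 1.6]. If $U_i$ are i.i.d. $d_1\times d_2$ matrices with $\|U_i\|_{\rm op}\le B$, then for $0<y\le1$,
$$
\mathbb P\Big(\Big\|\frac1N\sum_iU_i-\mathbb EU_1\Big\|_{\rm op}>By\Big)\le(d_1+d_2)e^{-Ny^2/10}.
$$
Take $y=\log N/\sqrt N$. Apply this to $R(\varepsilon_i')$ on $V_J$, and to the two averages in $e_j$, whose summands have $\mathbb L_2$ norm at most $2^{j+1}$. We obtain an event $\tilde\Omega\subset\Omega$, with $\mathbb P(\tilde\Omega^c)\le Ce^{-c(\log N)^2}$, on which
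$$
\|(\tilde K-K)|_{V_J}\|_{\rm op}\le y,\qquad\|e_j\|_2\le2^{j+2}y\quad(j\le J).\tag{23}
$$
The definition of $\tilde J$ ensures that $\tilde J\le J$ and $\|\tilde f\|_\infty\le N^C$. So $\tilde\Omega^c$ is negligible, and we work on $\tilde\Omega$.

*The cutoff.* The numbers $1/\sigma_j$ and $1/\tilde\sigma_j$ are the least singular values of $K$ and $\tilde K$ on $V_j$. By (23) they differ by at most $y$. It follows that
$$
\sigma_j/2\le\tilde\sigma_j\le2\sigma_j\qquad(j\le\tilde J).\tag{24}
$$
It also follows that every $j$ with $2^j\sigma_j\le\sqrt N/(2(\log N)^3)$ satisfies $j\le\tilde J$. By (H), $2^{\tilde J(\nu+1)}\ge c\sqrt N/(\log N)^3$. Since $s>2/\pi$, we have $D>\nu+1$, and so $2^{\tilde JD}\ge\sqrt N$. Thus (18) holds with $\tilde J$ in place of $J$.

*The noise.* For $j\le\tilde J$, the error in the new empirical coefficient is $\tilde\xi_{j\eta}=\langle\tilde K^{-1}e_j,\psi_{j\eta}\rangle$. The identity $\tilde K^{-1}=K^{-1}+\tilde K^{-1}(K-\tilde K)K^{-1}$ gives
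$$
\tilde\xi_{j\eta}=\xi_{j\eta}-\xi'_{j\eta}+\xi''_{j\eta},\qquad\xi'_{j\eta}=\langle(\tilde K-K)f,G_{j\eta}\rangle,
$$
where, by (23) and the definition of $\tilde J$,
$$
|\xi''_{j\eta}|\le\tilde\sigma_j\,y\,\sigma_j\,2^{j+2}y\le4\sigma_jN^{-1/2}.
$$

For $G\in V_j$, put $\bar G(g)=\int G(gx)f(x)\,dx$. Then $\xi'_{j\eta}$ is the centered empirical mean of the $\bar G_{j\eta}(\varepsilon_i')$. The map $G\mapsto\bar G$ is linear, $|\bar G|\le\|G\|_\infty$, and Jensen's inequality gives $\mathbb E\bar G(\varepsilon)^2\le\mathbb EG(Z)^2$. So (17) holds for $\bar G(\varepsilon)$.

The assertions about $\xi_j$ in Proposition 4 used the observations only through linearity and (17). They therefore hold for $\xi'_j$, $j\le J$, with corresponding events $\Omega'_j$.

By (24), the new weights satisfy $w_{j,k}\le3\tilde w_{j,k}$ and $\sigma_j\le2\tilde w_{j,k}$. Since $S_k$ is a norm, on $\tilde\Omega\cap\Omega_j\cap\Omega'_j$ we obtain
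$$
\tilde\xi^*_{j,k}\le2\kappa_1\sqrt{A_J/N}\,w_{j,k}+4\sigma_jN^{-1/2}\le(9\kappa_1+8)\sqrt{\hat A/N}\,\tilde w_{j,k}\le\tilde\lambda_{j,k}.
$$
By (24) and (H), we also have on $\tilde\Omega$
$$
\tilde\lambda_{j,k}\le C\sigma_jN^{-1/2}\ell_{j,k}\le C2^{j\nu}N^{-1/2}\ell_{j,k}.
$$

Propositions 2 and 3 now bound the term $I$ of Section 6.1 by $C\rho_N$, with $\Omega_j\cap\Omega_j'$ in place of $\Omega_j$ and with $z_j=0$ for $j>\tilde J$. The bound for $II$ is unchanged, because
$$
|\tilde\xi_j|_\infty\le|\xi_j|_\infty+|\xi'_j|_\infty+4\sigma_jN^{-1/2},\qquad\mathbb P\big((\Omega_j\cap\Omega_j')^c\big)\le2n_je^{-x_j}.
$$
This completes the proof. ∎
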